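\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{A Reed-type version of the Corr\'adi--Hajnal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kierstead, Kostochka and Yeager proved that for $k\ge4$, a graph $G$ on $n\ge3k+1$ vertices with minimum Ore-degree $\sigma_2(G)\ge4k-3$ and independence number $\alpha(G)\le n-2k$ has $k$ disjoint cycles. We extend this to Ore-degrees linearly below $4k$, with a sharp trade-off. Let $n\ge3k+1$ and $\sigma_2(G)\ge\sigma$, where $\sigma\ge3k+1$ and $2\sigma+n\ge10k+3$. If $\alpha(G)\le n-4k+\lceil\sigma/2\rceil+1$, then $G$ has $k$ disjoint cycles, unless equality holds, $n<4k$ and $5\sigma+2n\le24k-6$. Both the bound on $\alpha(G)$ and the bound $24k-6$ are best possible.

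For $k\ge10$ and $n\ge3k+1$ we then determine all graphs with $\sigma_2(G)\ge4k-4$ and no $k$ disjoint cycles. In this range, this solves a problem of Kierstead, Kostochka and Yeager.
\end{abstract}
\maketitle

{\small Mathematics Subject Classification: 05C15, 05C35, 05C38.}

{\small Keywords: Disjoint cycles, Ore-degree, independence number, Reed's conjecture.}

\section{Introduction}

Graphs are finite and simple. We write $|G|$, $\|G\|$, $\delta(G)$ and $\alpha(G)$ for the order, number of edges, minimum degree and independence number of $G=(V,E)$. The complement, disjoint union and join are denoted by $\overline G$, $G+H$ and $G\vee H$. The \emph{minimum Ore-degree} $\sigma_2(G)$ is the least value of $d(x)+d(y)$ over distinct nonadjacent $x,y$, and is infinite if $G$ is complete.

Our starting point is a theorem from 1963.

\begin{thm}[Corr\'adi and Hajnal \cite{CH}]
If $|G|\ge3k$ and $\delta(G)\ge2k$, then $G$ has $k$ disjoint cycles.
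\end{thm}

Enomoto and Wang found its Ore-type form.

\begin{thm}[\cite{En,Wa}]\label{EW}
If $|G|\ge3k$ and $\sigma_2(G)\ge4k-1$, then $G$ has $k$ disjoint cycles.
\end{thm}

A cycle has at least two vertices outside any independent set, so $k$ disjoint cycles require $\alpha(G)\le|G|-2k$. In their answer to a question of Dirac, Kierstead, Kostochka and Yeager showed that this condition allows the Ore-degree to be lowered by two.

\begin{thm}[\cite{KKY}]\label{KKYthm}
Let $k\ge3$. If $|G|\ge3k+1$, $\sigma_2(G)\ge4k-3$ and $\alpha(G)\le|G|-2k$, then $G$ has $k$ disjoint cycles, unless $k=3$ and $G$ is one of two graphs with $|G|=10$ and $\sigma_2(G)=9$.
\end{thm}

Later papers treated the case $|G|=3k$ \cite{KKMY} and multigraphs \cite{KKY2,KKMYa} at the same degree threshold. At the other extreme, triangle tilings of graphs with sublinear independence number were studied in \cite{BMMM}. Theorem~\ref{KKYthm} fails for $\sigma_2(G)=4k-4$, and the first unsolved problem in \cite{KKY} asks for the graphs with this Ore-degree that have no $k$ disjoint cycles.

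Our main result shows that Theorem~\ref{KKYthm} is the first step of a long trade-off: each further unit of independence number pays for two units of Ore-degree.

\begin{thm}\label{main}
Let $k,\sigma\in\mathbb Z^+$, and let $G$ be an $n$-vertex graph with $\sigma_2(G)\ge\sigma$. Suppose that
\begin{enumerate}
\item[(H1)] $n\ge3k+1$,
\item[(H2)] $\sigma\ge3k+1$ and $2\sigma+n\ge10k+3$, and
\item[(H3)] $\alpha(G)\le n-4k+\lceil\sigma/2\rceil+1$.
\end{enumerate}
Then $G$ has $k$ disjoint cycles, unless equality holds in {\rm(H3)}, $n\le4k-1$, and $5\sigma+2n\le24k-6$.
\end{thm}

Given (H1), hypothesis (H2) holds whenever $\sigma\ge7k/2+1$. For $n>4k$ it says only that $\sigma\ge3k+1$. For $\sigma=4k-3$, (H3) is the hypothesis of Theorem~\ref{KKYthm}. If $k\ge24$, then (H1) and (H3) suffice, with no exceptions, for all $\sigma\ge(18k-7)/5$.

Our second result solves the problem from \cite{KKY} for all $k\ge10$ and $n\ge3k+1$. For $5\le k\le9$ it leaves only finitely many graphs. Put $p=n-2k+1$ and $J=K_3+\overline{K_{p-2}}$, and consider the $n$-vertex graphs
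\begin{align*}
\mathbf G_1&=K_{4k-n-2}\vee J\vee\overline{K_{p-1}},&
\mathbf G_2&=K_{4k-n-3}\vee J\vee(K_3+\overline{K_{p-3}}),\\
\mathbf G_3&=K_{4k-n-4}\vee J\vee(K_5+\overline{K_{p-4}}),&
\mathbf G_4&=K_{4k-n-4}\vee J\vee(2K_3+\overline{K_{p-5}}).
\end{align*}
Each is defined only when its subscripts are nonnegative. For even $n$, the graph $\mathbf G_1$ appears in \cite{KKY}.

\begin{thm}\label{char}
Let $k\ge5$ and $n\ge\max\{3k+1,2k+11\}$. An $n$-vertex graph $G$ with $\sigma_2(G)\ge4k-4$ has no $k$ disjoint cycles if and only if $\alpha(G)>n-2k$ or $G$ is a spanning subgraph of one of $\mathbf G_1,\dots,\mathbf G_4$.
\end{thm}

Sections 2 and 3 contain the proofs of Theorems~\ref{main} and~\ref{char}, and Section 4 explains the relation to Reed's conjecture. The following examples concern sharpness. They use the fact that among $k$ disjoint cycles on at most $n$ vertices, at least $4k-n$ are triangles.

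\begin{example}
Let $0\le s\le k/2-1$, $\sigma=4k-2-2s$ and $3k+1\le n\le\sigma+1$. Put $a=n-2k-s$ and
\[
G=K_{\sigma+1-n}\vee(K_{2s+1}+\overline{K_a})\vee(K_{2s+1}+\overline{K_{a-1}}).
\]
Then $|G|=n$ and $\delta(G)=\sigma/2$. Every triangle uses a vertex of the first factor or an edge of one of the two displayed copies of $K_{2s+1}$. So $G$ has at most $4k-n-1$ disjoint triangles, and no $k$ disjoint cycles. As $\alpha(G)=a+1=n-4k+\sigma/2+2$, the bound in (H3) cannot be raised, either for $\sigma$ or for $\sigma-1$.
\end{example}

\begin{example}
Let $s\ge5$, $k-1\le5s\le2k-3$ and $\sigma=4k-2-2s$. Blow up each vertex of $C_5$ to an independent set of size $2s+1$, and join the result to $K_{2k-3-5s}$. (A version with $s=1$ appears in \cite{KKY}.) This graph has $n=2k+5s+2$ vertices, minimum degree $\sigma/2$, independence number $4s+2$, and at most $2k-3-5s=4k-n-1$ disjoint triangles. It satisfies (H1)--(H3), and $5\sigma+2n=24k-6$. So the last bound in Theorem~\ref{main} is exact. For $k=5s+1$ we get $n=3k+1$ and $\sigma=(18k-8)/5$.
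\end{example}

\begin{example}
For $k=7$, the graph $(K_3+\overline{K_7})\vee4K_3$ has $n=22$, $\delta=2k-2$, $\alpha=n-2k$ and at most five disjoint triangles. It has no two disjoint independent sets of size $6$, so it lies in no $\mathbf G_i$. Hence $2k+11$ cannot be replaced by $2k+8$ in Theorem~\ref{char}. For $k=3$, the graphs $K_2\vee C_{n-2}$ show that the characterization fails for all large $n$.
\end{example}

\noindent\textbf{Unsolved problems.}
1. We do not know whether (H2) can be weakened. In particular, can the condition $2\sigma+n\ge10k+3$ be dropped?

2. For $\sigma_2(G)=4k-4$ and $n\ge3k+1$, we have not settled the cases $k\in\{3,4\}$, or the cases with $5\le k\le9$ and $n\le2k+10$.

\medskip
\noindent\textbf{Notation.}
As in \cite{KKY}, $\|A,B\|=\sum_{u\in A}|N(u)\cap B|$. We identify edges and other subgraphs with their vertex sets. A vertex or set is \emph{complete} to a set if all edges between them are present. A vertex \emph{dominates} an edge if it is adjacent to both ends. A \emph{$3$-partition} of $G$ is a partition of $V$ into cliques of order at most three, called \emph{singles}, \emph{edges} and \emph{triangles}. A \emph{packing} is a set of disjoint triangles, and its \emph{remainder} is the subgraph induced by the uncovered vertices.

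\section{Proof of Theorem \ref{main}}

The proof has two independent parts. The first removes the long cycles from the problem.

\begin{lem}\label{convert}
Let $|G|=n$ and $\sigma_2(G)\ge\sigma$, and assume {\rm(H2)}. If $G$ has a $3$-partition with at most $n-2k$ parts, then $G$ has $k$ disjoint cycles.
\end{lem}

The second finds a large independent set when there is no such partition.

\begin{thm}\label{part}
Let $t\ge1$ and $p\ge2t+8$ be integers, and put $s=\lfloor t/2\rfloor$. Let $G$ be a graph on $n\le3p-5$ vertices with
\begin{equation}\label{hyp}
\sigma_2(G)\ge2(n-p)-t\qquad\text{and}\qquad\alpha(G)\le p-s-1.
\end{equation}
If every $3$-partition of $G$ has at least $p$ parts, then $\alpha(G)=p-s-1$, $n\ge2p-1$ and $2p\le5t+6$.
\end{thm}

Lemma~\ref{convert} is proved in Subsection~\ref{ss1}. Subsections~\ref{ss2} and~\ref{ss3} treat partitions with several singles and with one single. Subsection~\ref{ss4} derives both theorems.

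\subsection{From edges to cycles}\label{ss1}

We adapt the extremal choice of cycles used in \cite{KKY}. A \emph{system} consists of a set $\cC$ of $j$ cycles and a set of $\mu$ paths of order at least two, all disjoint. Its \emph{weight} is $2j+\mu$. Suppose that $G$ is a counterexample to Lemma~\ref{convert}. The triangles and edges of the given partition form a system of weight at least $2k$. Among the systems of weight $2k$ or $2k+1$, choose one so that, in order of priority,
\begin{enumerate}
\item[(O1)] the weight is maximum;
\item[(O2)] $j$ is maximum;
\item[(O3)] the total order of the cycles is minimum;
\item[(O4)] the total order of the paths is maximum.
\end{enumerate}
Call such a system \emph{optimal}, and put $R=G-\bigcup\cC$. As $j\le k-1$, we have $\mu\ge2$. By (O2), no two of the paths together span a cycle. So the paths are induced, and at most one edge joins any two of them. Hence the four ends of two paths form two nonadjacent pairs, and have degree sum at least $2\sigma$. By (O4), no end has a neighbor outside the system. Write $\partial P$ for the set of ends of $P$.

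\begin{claim}\label{short}
Let $v\in R$, $C\in\cC$ and $\|v,C\|\ge2$. Then either $|C|=3$, or $|C|=4$ and $N(v)\cap C$ consists of two opposite vertices.
\end{claim}
\begin{proof}
Otherwise $G[C+v]$ has a cycle $C'$ through $v$ such that $|C'|<|C|$ and $C-C'$ is a path of order at least two. Replace $C$ by $C'$, and replace the path containing $v$, if there is one, by $C-C'$. This contradicts (O3).
\end{proof}

The next claim is a variant of one in \cite[Subsection 2.2]{KKY}.

\begin{claim}\label{seven}
Let $C\in\cC$, and let $P,P'$ be disjoint paths in $R$ of order at least two such that $G[C\cup P\cup P']$ has no two disjoint cycles. Put $e=\|\partial P,C\|$ and $e'=\|\partial P',C\|$. If $e\ge e'$ and $e+e'\ge7$, then $|C|=3$, $(e,e')\in\{(5,2),(6,1)\}$, and some vertex of $C$ is adjacent to both ends of $P$ and to an end of $P'$.
\end{claim}
\begin{proof}
By Claim~\ref{short}, $|C|\le4$. If $|C|=4$, then $e=4$ and $e'\ge3$. So $\partial P'$ sends at least two edges to some edge of $C$, and $\partial P$ sends two to the opposite edge. This gives two disjoint cycles. Hence $C=abca$, and we may assume that $a$ is complete to $\partial P$. Then $\|\partial P',\{b,c\}\|\le1$.

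If $e=4$, then $a$ is complete to $\partial P'$ and $\|\partial P,\{b,c\}\|=2$, again giving two cycles. So $e\ge5$, and we may assume that $b$ is also complete to $\partial P$. Then $\|\partial P',\{a,c\}\|\le1$. If $e=5$, it follows that $\partial P'$ sends exactly two edges to $C$, one to $a$ and one to $b$. If $e=6$, then also $\|\partial P',\{a,b\}\|\le1$, and so $e'=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{convert}]
By (O2), Claim~\ref{seven} applies to any two paths of the system. Suppose $\mu\ge3$, and consider the six ends of three paths. Their degree sum is at least $3\sigma\ge9k+3$. By Claim~\ref{seven}, they send at most nine edges to each cycle of $\cC$. Their degree sum in $R$ is at most $6+6+3(\mu-3)$. If $\mu\ge4$, the total is at most
\[
9j+3\mu+3\le\tfrac12\bigl(9(2k+1)-3\mu\bigr)+3<9k+3.
\]
If $\mu=3$, then $j=k-1$ and $R$ is a forest. So at most two edges run between the paths, and the total is at most $9(k-1)+10<9k+3$.

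Thus $\mu=2$, $j=k-1$, and $R$ is a forest. By (O1), $R$ has no three disjoint edges. Also every $C\in\cC$ has $|C|\le5$, since a longer cycle could be replaced by three edges.

The four ends have degree sum at least $6k+2$, of which at most $6$ is within $R$. So they send at least seven edges to some $C\in\cC$. Name the paths $P,P'$ as in Claim~\ref{seven}. Let $a\in C$ be the vertex given by that claim, and let $u$ be an end of $P$ complete to $C$. Replace $C$ by the triangle $C-a+u$, and join $P-u$ to $P'$ through $a$ to form a path $L$. From now on $\cC$ and $R$ refer to the new cycles. Every split of $L$ into two paths of order at least two gives an optimal system. So $|L|\in\{4,5\}$. Each vertex of $L$ is an end in some split, and so $L$ is a component of $R$.

Let $e_1,e_2$ be the two end edges of $L$, and put $F=e_1\cup e_2$. By Claims~\ref{short} and~\ref{seven}, $\|F,C\|\le10-|C|$ for each $C\in\cC$. Hence
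\[
2\sigma\le6+10(k-1)-(n-|R|),
\]
and (H2) gives $|R|\ge7$. Take $z\in R-L$. As $R$ has no three disjoint edges, $z$ is isolated in $R$. We claim that
\begin{equation}\label{twelve}
4\|z,C\|+\|F,C\|\le12\qquad\text{for all }C\in\cC.
\end{equation}
This is clear if $\|z,C\|\le1$. If $z$ can replace a vertex $c$ on $C$, then $\|c,F\|=0$, since otherwise the replacement gives three disjoint edges outside the cycles. This proves \eqref{twelve} when $\|z,C\|=3$. If $N(z)\cap C=\{a,b\}$, it shows that $N(F)\cap C\subseteq\{a,b\}$. Suppose $a$ dominates $e_i$, and take $c\in C-a-b$. Replace $C$ by the triangle $e_i+a$, and use the paths $zbc$ and $L-e_i$. This contradicts (O3) if $|C|=4$, and (O4) if $|C|=3$. The same applies to $b$. So $\|F,C\|\le4$, proving \eqref{twelve}.

Now $4\sigma\le4d(z)+\|F,V\|\le12(k-1)+6$, contrary to (H2).
\end{proof}

\subsection{At most one single}\label{ss2}

In this subsection and the next, $t\ge1$, $s=\lfloor t/2\rfloor$, $p\ge2t+8$, and $G$ is an $n$-vertex graph satisfying \eqref{hyp}. Further, $\cP$ is a $3$-partition with exactly $p$ parts, whose triangles form a maximum packing $\cT$. For $v\in V$ and $P\in\cP$ put
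\[
\eps(v)=n-p-d(v)\qquad\text{and}\qquad\eps(v,P)=|P|-1-\|v,P\|.
\]
Then $\eps(v)=\sum_{P\in\cP}\eps(v,P)$. For a vertex set $Y$, define $\eps(Y)$ and $\eps(Y,P)$ by summing over $v\in Y$. By \eqref{hyp}, distinct nonadjacent vertices $u,v$ satisfy $\eps(u)+\eps(v)\le t$. Call $v$ \emph{low} if $\eps(v)>s$. The low vertices form a clique.

The exchanges in the next proof are those of Rabern's Lonely Path Lemma \cite{Ra2}, read in the complement.

\begin{lem}\label{singles}
If no $3$-partition with $|\cT|$ triangles has fewer than $p$ parts, then $\cP$ has at most one single.
\end{lem}
\begin{proof}
Suppose not, and start with the set $Z$ of singles. As long as there are a part $P$ disjoint from $Z$ and a vertex $z\in P$ such that two vertices of $Z$ are complete to $P-z$, add $z$ to $Z$.

Any two vertices of $Z$ can be made singles simultaneously by rearranging the parts that meet $Z$, keeping their sizes. This follows by induction. For the newest vertex $z\in P$ and an older vertex $y$, choose an older $x\ne y$ complete to $P-z$, make $x$ and $y$ singles, and exchange $x$ with $z$. In particular, $Z$ is independent, and so $\eps(Z,P)\ge0$ for each part $P$ meeting $Z$.

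Let $q=|Z|$ at the end, and let $P$ be one of the $p-q\ge s+1$ parts disjoint from $Z$. If $x\in Z$ is complete to $P-z$, then no $y\in Z-x$ is adjacent to $z$, since the parts $P-z+x$ and $yz$ could replace three parts. So if $x$ is complete to $P$, then no other vertex of $Z$ has a neighbor in $P$. In this case $|P|=3$, as $\cT$ is maximum, and $\eps(Z,P)=2q-3\ge q-1$. Otherwise $\eps(x,P)\ge0$ for all $x\in Z$. Equality holds at most once, since two such vertices would be complete to the same set $P-z$. Again $\eps(Z,P)\ge q-1$.

At most one vertex of $Z$ is low, so $(p-q)(q-1)\le\eps(Z)\le t+(q-2)s$. Therefore
\[
p-s-2\le(p-q-s)(q-1)\le t-s,
\]
contradicting $p\ge2t+8$.
\end{proof}

\subsection{Key Lemma}\label{ss3}

\begin{lem}\label{key}
If $\cP$ has exactly one single and at least three edges, then $\alpha(G)=p-s-1$ and $2p\le5t+6$.
\end{lem}

The proof occupies this subsection. Let $w$ be the single. Start with $X=\emptyset$, $\cB=\cT$, and the set $M$ of edges of $\cP$. As long as a vertex $a$ of some $T\in\cB$ dominates at least three edges of $M$, remove $T$ from $\cB$, add $a$ to $X$, and add the edge $T-a$ to $M$. Choose $\cP$ and this process so that the final value of $m=|M|$ is maximum. Put $F=\{w\}\cup\bigcup M$ and $\ell=|\cB|$. Then
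\begin{equation}\label{sizes}
p=m+\ell+1\qquad\text{and}\qquad n-p=|X|+m+2\ell.
\end{equation}

\begin{claim}\label{release}
If $Y\subseteq F$ meets at most three edges of $M$ and $\cB'\subseteq\cB$, then $Y\cup\bigcup\cB'$ does not span $|\cB'|+1$ disjoint triangles. In particular, $G[F]$ is triangle-free.
\end{claim}
\begin{proof}
Given three forbidden edges of $M$, we can assign to the vertices of $X$ distinct unforbidden edges of $M$ that they dominate. To see this, use induction, and let $a\in T$ be the last vertex added to $X$. If $T-a$ is not forbidden, assign it to $a$. Otherwise $a$ dominates an older unforbidden edge. Assign that edge to $a$, and forbid it in place of $T-a$.

So $(X\cup F)\setminus Y$ spans $|X|$ disjoint triangles. The claim follows, as $\cT$ is maximum.
\end{proof}

For $z\in T\in\cB$, let $M(z)$ be the set of edges $f\in M$ such that $f\cup(T-z)$ contains a triangle. We say that these edges \emph{release} $z$. Put
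\[
\rho(T)=\max_{z\in T}|M(z)|\qquad\text{and}\qquad\eta(T)=\sum_{f\in M}\eps(f,T)=\sum_{f\in M}(4-\|f,T\|).
\]
We say that $T$ dominates an edge if one of its vertices does.

\begin{claim}\label{eta}
Let $T\in\cB$.
\begin{enumerate}
\item[(a)] If $a\in T$ dominates $f\in M$, then $f$ releases the other two vertices of $T$, and $M(a)\subseteq\{f\}$.
\item[(b)] $T$ dominates at most two edges of $M$. If it dominates two, then one vertex $a$ dominates both, and $M(a)=\emptyset$.
\item[(c)] $\eta(T)\ge m-2$. If $\rho(T)\le2$, then $\eta(T)\ge2m-6$. If $\rho(T)\le1$, then $\eta(T)\ge2m-4$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (a) follows from Claim~\ref{release}, and (b) follows from (a) and the stopping rule.

For (c), note that if $\|f,T\|\ge4$ then $T$ dominates $f$. Also, if $\|f,T\|\ge2+i$ with $i\in\{1,2,3\}$, then $f$ releases at least $i$ vertices of $T$. If some $f$ has $\|f,T\|=6$, then by (a) no other edge releases a vertex of $T$, so $\eta(T)\ge2m-4$. Otherwise $\eta(T)\ge2m-\sum_{z\in T}|M(z)|$, which gives the last two bounds. The first bound is clear if at most one edge is dominated. If two are, then by (b) each sends at most four edges to $T$, and the bound again follows.
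\end{proof}

\begin{claim}\label{four}
$m\ge4$.
\end{claim}
\begin{proof}
Suppose $m=3$. Then $\cB=\cT$, $\tau:=|\cT|=p-4\ge2t+4$, and the remainder $R$ has seven vertices. By the choice of $m$,
\begin{equation}\label{noapex}
\text{no vertex dominates three disjoint edges in the remainder of a maximum packing.}
\end{equation}
Choose $\cP$ with $\|R\|$ maximum, and let $M=\{f_1,f_2,f_3\}$.

As $R$ is triangle-free, at most two of its vertices have $\eps>t/2$, and they can be paired with distinct nonneighbors in $R$. So $\eps(R)\le7t/2$. The four parts inside $R$ contribute $21-2\|R\|\ge-3$ to $\eps(R)$. Hence
\begin{equation}\label{Rsum}
\sum_{T\in\cT}\eps(R,T)\le7t/2+3.
\end{equation}
Call $T\in\cT$ \emph{tight} if $\eps(R,T)\le1$. By \eqref{Rsum}, a tight triangle exists.

\smallskip\noindent STEP 1: \emph{The structure of $R$.}
Let $T$ be tight. If $w$ were complete to $T$, then $T$ would dominate no $f_i$, giving $\eps(R,T)\ge3-1$. So $\|w,T\|=2$ and $\eta(T)=1$. By the proof of Claim~\ref{eta}, we may assume that the numbers $\|f_i,T\|$ are $4,4,3$ or $5,3,3$. We show that we can write $T=\{a,b,c\}$ and partition $R$ into $A$ and $B$ so that
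\begin{equation}\label{tight}
\begin{gathered}
\text{$B$ consists of one end of each $f_i$, $A$ is complete to $\{a,b\}$,}\\
\text{$B$ is complete to $c$, and $a$ has a neighbor $y\in B$.}
\end{gathered}
\end{equation}

In the case $5,3,3$, let $y\in f_1$ be complete to $T$, and let the other end of $f_1$ be adjacent to $a,b$. Then any vertex of $R-f_1$ with two neighbors in $T$ is adjacent to exactly $a,b$. Neither $f_2$ nor $f_3$ is dominated, so \eqref{tight} follows.

In the case $4,4,3$, let $a$ dominate $f_1$ and $f_2$. No vertex of $R$ dominates $bc$. Since $\|R,T\|=13$, the vertex $a$ has exactly one nonneighbor $u$ in $R$, say $f_3=uu'$, and each vertex of $R$ is adjacent to exactly one of $b,c$. Assume $wb\in E$, and put $A=N(b)\cap R$ and $B=N(c)\cap R$. Each $f_i$ meets both sets. If $u\in A$, replace $T$ by $f_1+a$. Then $a$ dominates the edges $wb$, $cu'$ and $f_2$ of the new remainder, contrary to \eqref{noapex}. So $u\in B$, and \eqref{tight} holds.

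The triangles $acy$ and $abw$ show that $A$ and $B$ are independent. We may exchange any vertex of $A$ with $c$, so the maximality of $\|R\|$ implies that $A$ is complete to $B$. Thus $R=K_{4,3}$, and $A,B$ are the same for all tight triangles.

\smallskip\noindent STEP 2: \emph{Enlarging $A$.}
Start with $Z=A$. As long as some $T\in\cT$ disjoint from $Z$ has a vertex $c$ that is complete to $B$ and such that three vertices of $Z$ dominate $T-c$, add $c$ to $Z$. By the induction used in Lemma~\ref{singles}, any three vertices of $Z$ can be moved into the remainder together, without covering a vertex of $B$ or changing a triangle disjoint from $Z$. As $Z$ is complete to $B$, it is independent. At each stage, every $T\in\cT$ disjoint from $Z$ satisfies:
\begin{enumerate}
\item[(i)] $T\cup Z\cup B$ spans no two disjoint triangles;
\item[(ii)] a vertex of $T$ that is complete to $B$ has at most two neighbors in $Z$;
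\item[(iii)] if $a,b\in T$ have two common neighbors in $Z$ and $\|\{a,b\},B\|\ge3$, then $a$ or $b$ is complete to $B$.
\end{enumerate}
Here (i) holds because two triangles use at most two vertices of $Z$, and (ii) follows from \eqref{noapex}. For (iii), note that by (i), $a$ and $b$ cannot be matched into $B$.

Let $Z$ be the final set, let $q=|Z|$, and put
\[
\varphi(T)=\eps(B,T)+\tfrac2q\,\eps(Z,T)=10-\|B,T\|-\tfrac2q\|Z,T\|.
\]
If $T$ meets $Z$, then $\|B,T\|\le5$ by (ii) and (iii), and $\eps(Z,T)\ge0$. So $\varphi(T)\ge1$.

Now let $T$ be disjoint from $Z$. If $\|B,T\|\ge7$, then for each $c\in T$ there are distinct $y,y'\in B$ with $y$ adjacent to $c$ and $y'$ dominating $T-c$. So $\|Z,T\|=0$ by (i). In particular $\varphi(T)=1$ if $T$ is complete to $B$. We claim that otherwise
\begin{equation}\label{phi}
\varphi(T)\ge2-4/q.
\end{equation}
If this fails, then $3\le\|B,T\|\le6$ and $\|Z,T\|\ge q+3$. Suppose each edge of $T$ is dominated by at most one vertex of $Z$. Then the three edges are dominated by three distinct vertices of $Z$, and any edge from $T$ to $B$ violates (i). So write $T=\{a,b,c\}$, where two vertices of $Z$ dominate $ab$.

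Suppose $c$ has a neighbor in $Z$. Then it has none in $B$, by (i). By (iii) and (ii), we may assume that $a$ is complete to $B$ and has exactly two neighbors in $Z$. By (i), no vertex of $Z$ dominates $bc$. So $\|Z,T\|\le q+2$, a contradiction. Hence $\|c,Z\|=0$, and three vertices of $Z$ dominate $ab$. Now $\|\{a,b\},B\|\le2$ by (ii) and (iii), and $\|c,B\|\le2$ by the stopping rule. So $\varphi(T)\ge2$. This proves \eqref{phi}.

\smallskip\noindent STEP 3: \emph{Counting.}
Among the triangles disjoint from $Z$, let $g$ be the number complete to $B$, and $h$ the number of others. Add to $Z$ one vertex from each of these $g$ triangles. Any two vertices of the resulting set can be moved into the remainder while covering at most two vertices of $B$, and both are adjacent to the third. So this set is independent. It has $p-h$ vertices, whence $h\ge s+1$.

We have $\eps(B)\le t+s$ and $\eps(Z)\le qt/2$. The parts inside $R$ contribute $-3$ to $\eps(B)$ and $0$ to $\eps(Z)$. Therefore $\tau+h(1-4/q)\le\sum_T\varphi(T)\le2t+s+3$, and so
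\begin{equation}\label{hq}
h(1-4/q)\le s-1.
\end{equation}
Every tight triangle meets $Z$, and a triangle complete to $B$ has $\eps(R,T)=5$. Thus \eqref{Rsum} gives $h+4g\le7t/2+3-\tau\le3t/2-1$. Hence $q=\tau+4-h-g\ge t/2+9$, and \eqref{hq} gives $h\le s+2$. In turn $4(h+g)\le3h+3t/2-1\le3t+5$, so $q\ge(5t+27)/4>2h$. But now $h(1-4/q)>h-2\ge s-1$, contradicting \eqref{hq}.
\end{proof}

Next we build two independent sets from each edge $f=xy\in M$. Call a vertex $z$ of a triangle of $\cB$ \emph{available} for $f$ if $|M(z)\setminus\{f\}|\ge2$. Let $I_x$ consist of $N(x)\cap F$, together with one available neighbor of $x$ from each triangle of $\cB$ that has one. Define $I_y$ in the same way.

The set $I_x$ is independent. Indeed, suppose $z,z'\in I_x$ are adjacent. For each of $z,z'$ that is outside $F$, choose a releasing edge other than $f$. The choices can be made distinct and disjoint from $\{z,z'\}$. The resulting triangles, together with $xzz'$, contradict Claim~\ref{release}.

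Put $\psi(x,T)=1+|I_x\cap T|-\|x,T\|$ and $\psi(f,T)=\psi(x,T)+\psi(y,T)$. By \eqref{sizes},
\[
|I_x|\ge d(x)-|X|-\ell+\sum_{T\in\cB}\psi(x,T)=p-1-\eps(x)+\sum_{T\in\cB}\psi(x,T).
\]
So if $x$ is not low, then \eqref{hyp} yields
\begin{equation}\label{Psi}
\sum_{T\in\cB}\psi(x,T)\le0,\quad\text{with equality only if }|I_x|=\alpha(G)=p-s-1.
\end{equation}

Each $T\in\cB$ \emph{blocks} certain edges of $M$, as follows.
\begin{itemize}
\item If $\rho(T)\ge3$, then $T$ blocks the edges it dominates. If there are two, call $T$ \emph{rich}.
\item If $\rho(T)=2$, fix $c\in T$ with $|M(c)|=2$. Then $T$ blocks the two edges of $M(c)$.
\item If $\rho(T)\le1$, then $T$ blocks the at most three edges that release one of its vertices.
\end{itemize}
By Claim~\ref{eta}(a), if $T$ does not block $f$, then
\begin{equation}\label{unblocked}
\begin{gathered}
\text{$T$ does not dominate $f$, and if $f$ releases a vertex of $T$,}\\
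\text{then some vertex of $T$ is available for $f$.}
\end{gathered}
\end{equation}
In this case $\psi(f,T)\ge0$. Indeed $\|f,T\|\le3$, and if equality holds, then $T$ has an available vertex, which is adjacent to an end of $f$.

\begin{claim}\label{good}
Some edge of $M$ has no low end and is not blocked.
\end{claim}
\begin{proof}
Let $\lambda$ be the number of edges of $M$ with a low end. As $G[F]$ is triangle-free, $\lambda\le2$, and any two edges $f,f'\in M$ satisfy $\eps(f)+\eps(f')\le2t$. So $\sum_{f\in M}\eps(f)\le mt$. If $\lambda>0$, then each edge without a low end has an end that is nonadjacent to a low vertex, so it has $\eps(f)\le(t-s-1)+s$. In that case $\sum_{f\in M}\eps(f)\le m(t-1)+2$. Since $\|f,F\|\le2m+1$, equation \eqref{sizes} gives $\sum_{T\in\cB}\eps(f,T)\le\eps(f)+1$. Hence
\begin{equation}\label{etasum}
\sum_{T\in\cB}\eta(T)\le m(t+1),\qquad\text{and}\qquad\sum_{T\in\cB}\eta(T)\le mt+2\ \text{ if }\lambda>0.
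\end{equation}
We have $\ell\ge2t+7-m$, so Claim~\ref{eta}(c) gives $(m-2)(2t+7-m)-m(t+1)\le0$. The left side is concave in $m$, and equals $2$ at both $m=4$ and $m=t+4$. By Claim~\ref{four}, therefore, $m\ge t+5\ge6$.

Let $T=\{a,b,c\}$ be rich, where $a$ dominates $f_1,f_2$ and $|M(c)|\ge3$. Since $M(a)=\emptyset$, the vertex $b$ dominates no edge of $M$, and no end of an edge of $M$ dominates $bc$. As $c$ is available for $f_i$, we get $\psi(f_i,T)\ge2-\|f_i,\{a,b\}\|\ge-1$. For every other $f\in M$, both $b$ and $c$ are available, so $\psi(f,T)=2-\|f,a\|\ge1$.

Suppose the claim fails. Let $r$ be the number of rich triangles. Let $M'$ be the set of edges that have no low end and are blocked only by rich triangles. Then $|M'|\le2r$. By \eqref{Psi},
\[
0\ge\sum_{f\in M'}\sum_{T\in\cB}\psi(f,T)\ge r(|M'|-4).
\]
So $|M'|\le\min\{2r,4\}\le r+2$.

Give $T\in\cB$ weight $2$, $3$ or $4$ according as $\rho(T)\ge3$, $\rho(T)=2$ or $\rho(T)\le1$, and let $K$ be the total weight. A triangle that is not rich blocks fewer edges than its weight. Hence $2t+7\le m+\ell\le K+\lambda+2$. By Claim~\ref{eta}(c) and $m\ge6$, each $\eta(T)$ is at least $(m-2)/2$ times the weight of $T$. If $K$ is odd, then some $T$ has weight $3$, and $\eta(T)\ge2(m-2)-2$. Consequently
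\[
\sum_{T\in\cB}\eta(T)\ge\lceil K/2\rceil(m-2)-2.
\]
Here $\lceil K/2\rceil\ge t+3$ if $\lambda=0$, and $\lceil K/2\rceil\ge t+2$ otherwise. In both cases \eqref{etasum} gives $m\le t+4$, a contradiction.
\end{proof}

Fix an edge $f=xy$ as in Claim~\ref{good}. Then $\psi(f,T)\ge0$ for all $T\in\cB$, so equality holds in \eqref{Psi} for both $x$ and $y$. Thus $\alpha(G)=p-s-1$, which is the first assertion of Lemma~\ref{key}. Moreover, $I_x$ and $I_y$ are disjoint maximum independent sets, and $\psi(f,T)=0$ for all $T\in\cB$. Let $U$ consist of $F$ and all vertices $z\in\bigcup\cB$ with $|M(z)|\ge3$.

\begin{claim}\label{five}
$G[U]$ has a $5$-cycle $Q=xyy'zx'x$ with at most one vertex in each triangle of $\cB$.
\end{claim}
\begin{proof}
Put $I=I_x\cup I_y$, and let $T=\{a,b,c\}\in\cB$. As $\psi(f,T)=0$, we have $\|f,T\|=2+|I\cap T|\in\{2,3\}$. Up to symmetry there are four types.

TYPE 1: $\|x,T\|=\|y,T\|=1$. Then $\psi(x,T)=\psi(y,T)=0$.

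TYPE 2: $N(x)\cap T=\{a,b\}$ and $N(y)\cap T=\emptyset$. Then $f$ releases $c$. By \eqref{unblocked}, $T$ has an available vertex, and it is $c$ because $I\cap T=\emptyset$. So $c\in U$.

TYPE 3: $x$ is complete to $T$. The vertex of $I\cap T$ is available and is released by $f$, so it lies in $U$. Both $\psi(x,T)$ and $\psi(y,T)$ are odd.

TYPE 4: $N(x)\cap T=\{a,b\}$ and $N(y)\cap T=\{c\}$. Suppose $c\notin I_y$. Then $c$ has a neighbor $z\in I_y$, and $z\ne x$. Take the triangles $xab$ and $ycz$, and if $z\notin F$, release $z$ by an edge other than $f$. This contradicts Claim~\ref{release}. So $I\cap T=\{c\}$. As in Type 3, $c\in U$, and both $\psi(x,T)$ and $\psi(y,T)$ are odd.

Thus $I\subseteq U$. Since $\sum_T\psi(x,T)=0$, if Type 2 does not occur then the number of triangles of Types 3 and 4 is even. As $|I|$ is even and $|F|$ is odd, we then have $F\not\subseteq I$. In any case, some $z\in U$ lies outside $N(x)\cup N(y)$, and $z$ is in $F$ or in a triangle of Type 2. The sets $I_x$ and $I_y$ are maximum, so $z$ has neighbors $x'\in I_x$ and $y'\in I_y$. These vertices give $Q$.
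\end{proof}

We finish by counting edges at $Q$, as in the theorem of Andr\'asfai, Erd\H os and S\'os \cite{AES}.

\begin{proof}[Proof of Lemma~\ref{key}]
Let $Y\subseteq U$ be a set of at most three vertices, with at most one in each triangle of $\cB$. The vertices of $Y\setminus F$ can be released by distinct edges disjoint from $Y$. So by Claim~\ref{release},
\begin{equation}\label{Y}
\begin{gathered}
\text{$Y$ is not a triangle, and if $T\in\cB$ is disjoint from $Y$,}\\
\text{then $Y\cup T$ spans no two disjoint triangles.}
\end{gathered}
\end{equation}
It follows that $Q$ is induced, and that each vertex of $F$ has at most two neighbors on $Q$.

Suppose $\|Q,T\|\ge10$ for some $T=\{a,b,c\}\in\cB$. No vertex of $T$ dominates $xy$, so each has at most four neighbors on $Q$. If $T\cap Q=\emptyset$, we may assume $\|a,Q\|=4$. Then $b,c$ have a common neighbor $v\in Q$, and $a$ dominates an edge of $Q-v$, contrary to \eqref{Y}. If $c\in Q$, then $\|a,Q\|=\|b,Q\|=4$, and we may assume $ax\in E$. Now the triangles $axx'$ and $bzy'$ contradict \eqref{Y}.

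Hence $\|Q,V\|\le2(2m+1)+5|X|+9\ell$, and \eqref{sizes} gives $\eps(Q)\ge m+\ell-2=p-3$. Summing over the five nonedges of $Q$ gives $\eps(Q)\le5t/2$. So $2p\le5t+6$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}\label{ss4}

\begin{proof}[Proof of Theorem~\ref{part}]
Choose a $3$-partition $\cP$ with as many triangles as possible and, subject to this, with the fewest parts, say $p'\ge p$. The hypotheses that we use, namely $p\ge2t+8$, $n\le3p-5$ and \eqref{hyp}, remain true with $p'$ in place of $p$. The conclusion for $p'$ forces $p'=p$. So we may assume that $\cP$ has exactly $p$ parts.

Let $\cP$ have $\mu$ edges and $u$ singles. Then $\mu+2u=3p-n\ge5$. By Lemma~\ref{singles}, $u\le1$, and so $n\ge2p-1$. If $u=1$, then $\mu\ge3$ and Lemma~\ref{key} finishes the proof. If $u=0$, delete one end of an edge of $\cP$. The new graph satisfies \eqref{hyp} with $n-1$ in place of $n$, and the packing is still maximum. The new partition has $p$ parts, one single and at least four edges. Lemma~\ref{key} gives $\alpha(G)\ge p-s-1$ and $2p\le5t+6$.
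\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\sigma\ge4k-1$, use Theorem~\ref{EW}. If $\sigma\in\{4k-3,4k-2\}$, then (H2) gives $k\ge3$ and $\sigma\ge10$, and Theorem~\ref{KKYthm} applies. Otherwise put $t=4k-2-\sigma\ge2$ and $p=n-2k+1$, so that $\sigma=2(n-p)-t$. Hypotheses (H1), (H2) and (H3) give $n\le3p-5$, $p\ge2t+8$ and $\alpha(G)\le p-\lfloor t/2\rfloor-1$, respectively.

Suppose $G$ has no $k$ disjoint cycles. By Lemma~\ref{convert}, every $3$-partition has at least $p$ parts, so Theorem~\ref{part} applies. Its three conclusions say that equality holds in (H3), that $n\le4k-1$, and that $5\sigma+2n\le24k-6$.
\end{proof}

\section{The case $\sigma_2(G)\ge4k-4$}

Here we prove Theorem~\ref{char}. Every triangle of $\mathbf G_i$ uses a vertex of the first factor or an edge inside one of the other two factors. So $\mathbf G_i$ has at most $4k-n-1$ disjoint triangles, and no $k$ disjoint cycles. Neither does a graph with $\alpha>n-2k$.

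For the converse, let $G$ satisfy the hypotheses, have $\alpha(G)\le n-2k$, and have no $k$ disjoint cycles. Put $p=n-2k+1\ge\max\{k+2,12\}$. For $\sigma=4k-4$, (H1) and (H2) hold, and $5\sigma+2n>24k-6$. So by Theorem~\ref{main}, a maximum independent set $I$ has exactly $p-1$ vertices. By Lemma~\ref{convert}, every $3$-partition has at least $p$ parts.

Put $S=V\setminus I$, so $|S|=2k$. Let $\bar d(v)$ be the degree of $v$ in $\overline G$. Nonadjacent vertices satisfy $\bar d(u)+\bar d(v)\le2p$. For $z\in I$, let $h(z)=|S\setminus N(z)|$, so that $\bar d(z)=p-2+h(z)$. Then
\begin{equation}\label{h}
h(z)+h(z')\le4\ \text{ for distinct }z,z'\in I,\qquad\bar d(v)\le p+2-h(z)\ \text{ for }v\in S\setminus N(z).
\end{equation}
For $D\subseteq V$, let $\pi(D)$ be the least number of cliques of order at most two that partition $D$.

\begin{claim}\label{hall}
Either $\pi(S)\ge p$, or some $A\subseteq V$ induces $J$ and satisfies $\pi(V\setminus A)\ge p-1$.
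\end{claim}
\begin{proof}
Suppose $\pi(S)\le p-1$. Enlarge $S$ to a set $S^+$ of size $2(p-1)$ by adding new vertices adjacent to all other vertices. Then $S^+$ has a perfect matching. For no such matching can we assign its edges to distinct vertices of $I$ that dominate them, since this would give a $3$-partition of $G$ with $p-1$ parts. Call an edge in $S^+$ \emph{live} if a vertex of $I$ dominates it. Choose a perfect matching $M$ of $S^+$ with as many live edges as possible.

Suppose $ab\in M$ is not live. As $I$ is maximum, $a$ and $b$ have neighbors $z_a,z_b\in I$, and $az_b,bz_a\notin E$. If $c\in S^+-a-b$ and $ac$ is not a live edge, then $c$ is nonadjacent to $a$ or to $z_a$. By \eqref{h}, there are at most
\[
\bigl(p+2-h(z_b)-|I\setminus N(a)|\bigr)+\bigl(h(z_a)-1\bigr)
\]
such vertices $c$. Add the corresponding bound for $b$. Every vertex of $I$ misses $a$ or $b$, so at most $p+3$ pairs between $\{a,b\}$ and $S^+-a-b$ are not live edges. As $p+3<2(p-2)$, some $cd\in M-ab$ has both $ac$ and $bd$ live. This contradicts the choice of $M$. Hence all edges of $M$ are live.

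By Hall's Theorem, there are nonempty $I'\subseteq I$ and $M'\subseteq M$ with $|I'|+|M'|\ge p$ such that no vertex of $I'$ dominates an edge of $M'$. By \eqref{h}, $|M'|\le4$. Hence $|I'|\ge2$, and so $|M'|\le2$. Also $I'\ne I$, as all edges of $M$ are live. Thus $M'=\{e_1,e_2\}$ and $I'=I-z$, where $z$ dominates $e_1$ and $e_2$. By \eqref{h}, each vertex of $I-z$ has exactly two nonneighbors in $S$, one in each $e_i$.

Suppose both ends of $e_1=ab$ have neighbors in $I-z$, say $z_a$ and $z_b$. Then $z_a\ne z_b$, and $\bar d(a),\bar d(b)\le p$ by \eqref{h}. So at most $2p-(p-2)<2(p-3)$ nonedges join $\{a,b\}$ to $S^+$. Hence some $cd\in M\setminus M'$ has $c$ adjacent to $a$ and $d$ adjacent to $b$. Assign $e_2$ to $z$, $ac$ to $z_a$, $bd$ to $z_b$, and the remaining edges arbitrarily. This is a contradiction.

So $e_1$, and likewise $e_2$, has an end $a_i$ with $N(a_i)\cap I=\{z\}$. As $I$ is maximum, $a_1a_2\in E$. Thus $A=I+a_1+a_2$ induces $J$, and $I-z$ is complete to $V\setminus A$. If $\pi(V\setminus A)\le p-2$, then the triangle $za_1a_2$ extends to a $3$-partition with $p-1$ parts, which is impossible.
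\end{proof}

For $B\subseteq V$, let $\nu(B)$ be the sum of $\lfloor|C|/2\rfloor$ over the components $C$ of $G[B]$.

\begin{claim}\label{tutte}
Let $i\in\{0,1\}$, $D\subseteq V$, $|D|=2k-2i$ and $\pi(D)\ge p-i$. Then some $B\subseteq D$ has $\nu(B)\le1+i$ and $|B|=p-i+\nu(B)$.
\end{claim}
\begin{proof}
The Tutte--Berge formula says that $\pi(D)=\max_{B\subseteq D}(|B|-\nu(B))$. Take $B$ with $|B|\ge p-i+\nu$, where $\nu=\nu(B)$. The number of odd components of $G[B]$ is
\[
|B|-2\nu\ge2(p-i)-|B|\ge2p-2k\ge4.
\]
Let $C,C'$ be two smallest components, with $|C|\le|C'|$. Taking a vertex from each gives $2|B|-|C|-|C'|\le2p$. So $|C|+|C'|\ge2\nu-2i$, and $C,C'$ contribute at least $\nu-2$ to $\nu$.

If $|C'|\ge2$, it follows that there are exactly four components, each of order at most three, and that $\nu\ge3$. Then $p+2\le|B|\le12$, a contradiction. Thus $|C|=|C'|=1$ and $\nu\le1+i$. Now delete isolated vertices of $G[B]$ until $|B|=p-i+\nu$.
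\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
If $\pi(S)\ge p$, apply Claim~\ref{tutte} with $i=0$ and $D=S$. As $\alpha(G)<p$, we have $\nu(B)=1$. So $G[B]$ is a spanning subgraph of $J$, and the disjoint sets $B$ and $I$ show that $G\subseteq\mathbf G_1$.

Otherwise take $A$ from Claim~\ref{hall}, and apply Claim~\ref{tutte} with $i=1$ and $D=V\setminus A$. If $\nu(B)=0$, then $G\subseteq\mathbf G_1$. If $\nu(B)=1$, then $G\subseteq\mathbf G_2$. If $\nu(B)=2$, then $G\subseteq\mathbf G_3$ or $G\subseteq\mathbf G_4$, according as $G[B]$ has one or two nontrivial components.
\end{proof}

\section{Connections to Reed's Conjecture}

A $3$-partition of $G$ is a proper coloring of $H=\overline G$ whose classes have size at most three. In this language the Corr\'adi--Hajnal Theorem corresponds to the bound $\chi\le\Delta+1$, and Theorem~\ref{KKYthm} corresponds to Brooks' Theorem; see \cite[Section 4]{KKY}. Reed \cite{Re} conjectured that every graph satisfies $\chi\le\lceil(\Delta+1+\omega)/2\rceil$, where $\omega$ is the clique number. Rabern \cite{Ra1} proved this when $\chi(H)>\lceil|H|/2\rceil$, and studied colorings with bounded classes in \cite{Ra2}.

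Let $\theta(H)=\max_{xy\in E(H)}(d(x)+d(y))$. Since $\sigma_2(\overline H)=2|H|-2-\theta(H)$, Theorem~\ref{part} with $p=r+1$ gives the following.

\begin{thm}
Let $r,t$ be integers with $1\le t\le(r-7)/2$, and let $H$ be a graph with $|H|\le3r-2$ and $\theta(H)\le2r+t$. Suppose that $\omega(H)\le r-\lfloor t/2\rfloor-1$, or that $\omega(H)\le r-\lfloor t/2\rfloor$ and $2r\ge5t+5$. Then $H$ has a proper $r$-coloring with all classes of size at most three.
\end{thm}

For $t=2(\Delta(H)-r)$, the first condition on $\omega(H)$ reads $r\ge(\Delta(H)+1+\omega(H))/2$. So Reed's number of colors $r$ suffices, even with classes of size at most three, whenever $|H|\le3r-2$ and $r<\Delta(H)\le(5r-7)/4$.

\end{document}
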